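\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\ingl}{\square\,}
\newcommand{\diff}{\Delta\,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Conditional Ingleton inequalities revisited:\\
one divergence for all five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Studen\'y lists five pairs of conditional independence
statements, each of which forces the Ingleton inequality for the entropies of
four discrete random variables. Its proof takes the five cases separately, and
two of them need an auxiliary random variable. We prove all five at once: up
to a symmetry, the Ingleton expression equals in every case the
Kullback-Leibler divergence of the same two explicit functions of the marginal
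densities. No auxiliary variable is introduced, and the only analytic tool is
$\ln t\geq 1-1/t$.
\end{abstract}

\section{Introduction}
We first say what is simplified and then how the text is arranged.

\subsection{Motivation}
The {\em conditional independence\/} (CI) structures of four discrete random
variables were determined in the series \cite{MS95,Mat95,Mat99}. Studen\'y
\cite{Stu21} later derived the 19 CI implications needed beyond the
polymatroidal ones from five {\em conditional Ingleton inequalities}. These
inequalities form the main theorem of his paper, and his proof of that theorem
is the simplest one known to us. It consists of five arguments of three kinds.
\begin{itemize}
\item For the first inequality, two new distributions are built and their
divergence is computed.
\item For the second and the fifth, the distribution is replaced by a
conditional product, a different one each time. Shannon inequalities are then
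applied to a rewritten Ingleton expression.
\item For the third and the fourth, a fifth random variable is constructed by
the ``double Markov'' lemma. Each case then needs its own calculation with
entropies of five variables.
\end{itemize}

It turns out that one formula does the work of all these arguments. Write
$p_A$ for the marginal densities of the variables $X,Y,Z,U$ and put
\begin{equation}\label{eq.qr}
q \,:=\, \frac{p_{XYU}\;p_{XZU}\;p_{YZU}\;p_U}{p_{XU}\;p_{YU}\;p_{ZU}}\,,
\qquad
r \,:=\, \frac{p_{XZ}\;p_{YZ}}{p_Z}\cdot\frac{p_{XYU}}{p_{XY}}\,.
\end{equation}
For every distribution, the Ingleton expression is the mean of $\ln(q/r)$ with
respect to $p$. We show that each of the five premises, suitably labeled,
makes $q$ a probability density with respect to which $\ln(q/r)$ has the same
mean. The Ingleton expression is then the divergence $D(q\,\|\,r)\geq 0$.

The double Markov lemma, the fifth variable and the rewritings of the Ingleton
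expression all disappear. What is specific to an individual inequality takes
one line.

\subsection{Structure of the paper}
Section~\ref{sec.preli} fixes the notation. Section~\ref{sec.history} reviews
earlier work and credits the ideas we borrow; the proof does not depend on it.
The theorem is stated in Section~\ref{sec.main}, together with the case of
equality, and Section~\ref{sec.concl} comments on the scope of the method. The
complete proof is in the Appendix.

\section{Preliminaries}\label{sec.preli}
Let a random vector with finitely many values be indexed by a finite set $N$,
and let $X,Y,Z,U\subseteq N$ be pairwise disjoint. Juxtaposition denotes
union. Only the four corresponding sub-vectors matter, so we treat them as
four random variables with values $x,y,z,u$ and joint density $p$. An empty
set gives a constant variable.

\subsection{Marginals, entropy and divergence}
Below, $A,B,C$ stand for unions of some of the sets $X,Y,Z,U$. For a function
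$f$ of the configuration $(x,y,z,u)$, its {\em marginal\/} $f_A$ is obtained
by summing over the components outside $A$. We regard $f_A$ again as a
function of the whole configuration. The {\em entropy function\/} is
\begin{equation}\label{eq.entropy}
h(A) \,:=\, -\sum p\cdot\ln p_A\,,
\end{equation}
the sum being over the configurations with $p>0$.

Let $q,r$ be positive functions on a finite set $S$ with
$\sum_S q=1\geq\sum_S r$. As $\ln t\geq 1-1/t$, with equality only for $t=1$,
their {\em Kullback-Leibler divergence\/} satisfies
\begin{equation}\label{eq.Gibbs}
D(q\,\|\,r) \,:=\, \sum_S q\cdot\ln\frac{q}{r}
\,\geq\, \sum_S\,(q-r)\,\geq\,0\,,
\end{equation}
and it can vanish only if $q=r$ on $S$.

\subsection{Conditional independence}
For pairwise disjoint $A,B,C$ put
$\diff h(A,B|C):=h(AC)+h(BC)-h(ABC)-h(C)$. This is the conditional mutual
information. By the textbook case of equality in \eqref{eq.Gibbs}, see
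\cite[Theorem~2.34]{Yeu08}, it is zero if and only if
$$
p_{ABC}\cdot p_C \,=\, p_{AC}\cdot p_{BC}\qquad\text{at every configuration.}
$$
We then write $A\ci B\,|\,C$.

\subsection{Ingleton expression}
In the notation of \cite{MS95,Stu21}, the {\em Ingleton expression\/} is
\begin{equation}\label{eq.Ing}
\begin{split}
\ingl h(X,Y) \,:=\;\; & h(XZ)+h(XU)+h(YZ)+h(YU)+h(ZU)\\
& -h(XY)-h(Z)-h(U)-h(XZU)-h(YZU)\,.
\end{split}
\end{equation}
It does not change when $Z$ and $U$ are exchanged.

\section{Overview of related former results}\label{sec.history}
The labels [1cI]--[5cI] refer to Theorem~\ref{thm.main} below.

\subsection{Conditional information inequalities}
Ingleton \cite{Ing71} proved $\ingl h(X,Y)\geq 0$ for ranks of linear
subspaces; for entropies it may fail. The implication [1cI] is due to Zhang
and Yeung \cite{ZY97}, and [2cI] to Mat\'u\v{s} \cite{Mat99}. Kaced and
Romashchenko \cite{KR13} obtained [3cI] and [4cI] from the infinite families
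of inequalities in \cite{Mat07}. Studen\'y \cite{Stu21} added [5cI] and proved
all five as described in the Introduction. Boege \cite{Boe22} showed that the
list is complete: up to symmetry, the only other minimal CI premises for the
Ingleton inequality are five single statements, for which Shannon inequalities
suffice.

Matveev and Romashchenko \cite{MR25} and Csirmaz \cite{Csi26} prove versions
of [3cI] and [4cI] in which the premises hold only approximately. For this
stronger purpose they keep the auxiliary variable, and construct it by the
copy lemma and the Ahlswede--K\"orner lemma.

\subsection{Origin of the ideas used here}
The general strategy is that of Zhang and Yeung \cite{ZY97}: pass to a
distribution with the same relevant marginals, and use the non-negativity of a
divergence. The formula for $q$ is Kirkwood's superposition approximation
\cite{Kir35} for $X,Y,Z$, taken conditionally on $U$. Under the premises of
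[1cI], [2cI] and [5cI] it reduces, up to symmetry, to the conditional products
used for these cases in \cite{ZY97,Stu21}. The factorization
$r=p_Z\,p_{X|Z}\,p_{Y|Z}\,p_{U|XY}$ corresponds to the chain-rule estimate in
the proof of the inequality $(\mathcal{I}3)$ in \cite{KR13}.

What we have not found in earlier work is that one pair $q,r$ serves for all
five premises, and in particular that it gives [3cI] and [4cI] with no
auxiliary variable.

\section{Conditional Ingleton inequalities}\label{sec.main}
We state the theorem and one by-product of the new proof.

\subsection{Sufficient conditions}
The following is Theorem~1 of the arXiv version of \cite{Stu21}. No positivity
of the density is assumed.

\begin{theorem}\label{thm.main}
Let $h$ be the entropy function of a discrete random vector over $N$, and let
$X,Y,Z,U\subseteq N$ be pairwise disjoint. Each of the following premises
implies $\ingl h(X,Y)\geq 0$:
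\begin{center}\rm
\begin{tabular}{ll}
{[1cI]} & $\diff h(X,Y|\emptyset)=\diff h(X,Y|Z)=0$,\\
{[2cI]} & $\diff h(X,Y|Z)=\diff h(Y,U|Z)=0$,\\
{[3cI]} & $\diff h(X,Z|U)=\diff h(X,U|Z)=0$,\\
{[4cI]} & $\diff h(X,Z|U)=\diff h(Z,U|X)=0$,\\
{[5cI]} & $\diff h(X,Z|U)=\diff h(Y,Z|U)=0$.
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Exchange $Z$ and $U$ in [1cI] and [2cI], which does not affect \eqref{eq.Ing}.
The five premises become those of Proposition~\ref{prop.div} in the Appendix.
\end{proof}

\subsection{The case of equality}
Since the proof evaluates the Ingleton expression exactly, it also tells when
the expression is zero.

\begin{cor}
Under any premise of Theorem~\ref{thm.main}, one has $\ingl h(X,Y)=0$ if and
only if
$$
p_{XY}\,p_Z\,p_U\,p_{XZU}\,p_{YZU}\,=\,p_{XZ}\,p_{XU}\,p_{YZ}\,p_{YU}\,p_{ZU}
\qquad\text{wherever } p>0.
$$
\end{cor}

\begin{proof}
Sufficiency follows from \eqref{eq.entropy} and \eqref{eq.Ing}. The condition
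is symmetric in $Z$ and $U$, so for necessity we may apply
Proposition~\ref{prop.div}. It gives $D(q\,\|\,r)=0$, hence $q=r$ wherever
$p>0$. By \eqref{eq.ratio} this is the stated condition.
\end{proof}

\section{Conclusions}\label{sec.concl}
The five conditional Ingleton inequalities are instances of the single identity
$\ingl h(X,Y)=D(q\,\|\,r)$. The identity also covers a known premise involving
functional dependence, see Remark~\ref{rem.I3}.

Like Theorem~\ref{thm.main} itself, the argument concerns entropy functions
and not their limits. No proof of the whole theorem can extend to limits,
because [1cI] fails for them \cite{KR13}. For the limit versions of [3cI] and
[4cI] we refer to \cite{KR13,MR25,Csi26}.

\appendix
\section{Appendix: proof of the inequalities}
Let $S$ be the set of configurations at which $p_{XYU}$, $p_{XZU}$ and
$p_{YZU}$ are all positive. It contains every configuration with $p>0$, and
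all the marginals occurring in \eqref{eq.qr} are positive on it. Define $q$
and $r$ by \eqref{eq.qr} on $S$ and as zero elsewhere. Call a set $A$
{\em shared\/} if $q_A=p_A$. Subsets of shared sets are shared.

\subsection{Shared marginals}

\begin{lemma}\label{lem.shared}
Let $A,B,C$ be the sets $X,Y,Z$ in any order. If $A\ci B\,|\,U$, then $ACU$
and $BCU$ are shared.
\end{lemma}

\begin{proof}
Both $S$ and $q$ are symmetric in $X,Y,Z$, so let the premise be
$p_{XYU}\,p_U=p_{XU}\,p_{YU}$. Then $p_{XZU}\,p_{YZU}>0$ implies $p_{XYU}>0$,
so $S$ is just the set where $p_{XZU}\,p_{YZU}>0$. Canceling in \eqref{eq.qr}
we get
$$
q\,=\,\frac{p_{XZU}\;p_{YZU}}{p_{ZU}}\qquad\text{wherever } p_{ZU}>0,
$$
while $q=p=0$ wherever $p_{ZU}=0$. Summing over $y$ gives $q_{XZU}=p_{XZU}$,
and summing over $x$ gives $q_{YZU}=p_{YZU}$.
\end{proof}

\subsection{All five inequalities}

\begin{proposition}\label{prop.div}
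One has $\ingl h(X,Y)=D(q\,\|\,r)\geq 0$ in each of the following cases:
\begin{center}\rm
\begin{tabular}{llll}
(a) & $X\ci Y\,|\,U$ & and & $X\ci Y\,|\,\emptyset$,\\
(b) & $X\ci Y\,|\,U$ & and & $Y\ci Z\,|\,U$,\\
(c) & $X\ci Z\,|\,U$ & and & $X\ci U\,|\,Z$,\\
(d) & $X\ci Z\,|\,U$ & and & $Z\ci U\,|\,X$,\\
(e) & $X\ci Z\,|\,U$ & and & $Y\ci Z\,|\,U$.
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
On $S$ we have
\begin{equation}\label{eq.ratio}
\frac{q}{r}\,=\,
\frac{p_{XY}\;p_Z\;p_U\;p_{XZU}\;p_{YZU}}
     {p_{XZ}\;p_{XU}\;p_{YZ}\;p_{YU}\;p_{ZU}}\,,
\end{equation}
so $\ingl h(X,Y)=\sum_S p\cdot\ln(q/r)$ by \eqref{eq.entropy} and
\eqref{eq.Ing}. We want to replace the weights $p$ in this sum by $q$. If $A$
is shared, then $\sum_S p\cdot\ln p_A=\sum_S q\cdot\ln p_A$, because $p$ and
$q$ vanish outside $S$ and $\ln p_A$ depends only on the components in $A$. It
therefore suffices to write \eqref{eq.ratio} on $S$ using only marginals $p_A$
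with $A$ shared.

If $X\ci Y\,|\,U$, then $XZU$ and $YZU$ are shared by Lemma~\ref{lem.shared}.
This leaves only the factor $p_{XY}$, and the second premise disposes of it:
\begin{itemize}
\item[(a)] $p_{XY}=p_X\,p_Y$;
\item[(b)] $XYU$ is shared too, by Lemma~\ref{lem.shared}.
\end{itemize}
If $X\ci Z\,|\,U$, then $XYU$ and $YZU$ are shared by Lemma~\ref{lem.shared}.
This leaves only the factor $p_{XZU}/p_{XZ}$, and the second premise disposes
of it:
\begin{itemize}
\item[(c)] $p_{XZU}/p_{XZ}=p_{ZU}/p_Z$;
\item[(d)] $p_{XZU}/p_{XZ}=p_{XU}/p_X$;
\item[(e)] $XZU$ is shared too, by Lemma~\ref{lem.shared}.
\end{itemize}
Hence $\ingl h(X,Y)=\sum_S q\cdot\ln(q/r)$ in all five cases.

Finally, $\sum_S q=1$ because $q$ shares a marginal with $p$. Summing $r$ over
$u$ gives at most $p_{XZ}\,p_{YZ}/p_Z$, and summing further over $x$ gives at
most $p_{YZ}$. Thus $\sum_S r\leq 1$, and \eqref{eq.Gibbs} applies.
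\end{proof}

\begin{remark}\label{rem.I3}
The inequality $(\mathcal{I}3)$ of \cite{KR13} says that $\ingl h(X,Y)\geq 0$
if $X\ci Y\,|\,U$ and $U$ is a function of $XY$. It takes one more line in the
proof above: on $S$, the leftover factor is
$p_{XY}=p_{XYU}=p_{XU}\,p_{YU}/p_U$.
\end{remark}

\end{document}
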